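\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rd}{\,\mathrm{d}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal approximation of Lyapunov exponents]{Optimal approximation of Lyapunov exponents by multipliers over any complete field}
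\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a separable rational map of degree $d>1$ over a complete algebraically closed field of any characteristic. We determine how well its Lyapunov exponent $L(f)$ is approximated by the multipliers of the points of period $n$, truncated from below at an arbitrary level. Below a sharp threshold the error is $O(n/d^n)$. Above it, the average is within $O(n^{-1/2})$ of the maximum of $L(f)$ and the truncation level, with an additional Gaussian factor. Both estimates are locally uniform in $f$, and both are optimal. This improves the rate, the range and the hypotheses of the formula of Gauthier, Okuyama and Vigny.

We also show:
\begin{itemize}
\item that the error cannot be controlled by $L(f)$ alone, by disproving a conjecture of Favre in every degree $d\ge4$,
\item that over $\bar\bQ$ the normalized heights of the multipliers converge to an explicit limit, which stays at bounded distance from the critical height.
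\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field that is complete for a non-trivial absolute value, and let $d>1$. A rational map $f\in\Rat_d(K)$ has an equilibrium measure $\mu_f$ on the Berkovich projective line $\sP^1$, and a Lyapunov exponent
\[L(f):=\int_{\sP^1}\log f^\#\rd\mu_f,\]
where $f^\#$ is the chordal derivative. This quantity is transcendental in nature, whereas the multipliers of the cycles are algebraic functions of $f$. Gauthier, Okuyama and Vigny \cite{GOV1,GOV2} approximated the former by the latter, with an error that is locally uniform in $f$. They used this to count hyperbolic components and to study the critical height. The purpose of this article is to find the true size of the error.

\subsection*{Notations}
The field $K$ has arbitrary characteristic. If it is archimedean, it is $\bC$ with the usual absolute value. All maps are assumed to be \emph{separable}, that is, $f'\not\equiv0$. (Otherwise every multiplier is zero and $L(f)=-\infty$.)

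Let $\Fix(f^n)$ be the divisor of fixed points of $f^n$ in $\bP^1=\bP^1(K)$, and let
\[\Fix^*(f^n):=\sum_{m|n}\mu(n/m)\Fix(f^m)\]
be the divisor of points of formal exact period $n$. It is effective \cite[Theorem 4.5]{Si}, and its degree $d_n$ is at least $d^n/2$. Sums and counts over divisors are taken with multiplicity. The \emph{exponent} of a point $z$ of period $m$ is $\chi(z):=\frac1m\log|(f^m)'(z)|$. For $r>0$ we put
\[L_n(f,r):=\frac1{nd_n}\sum_{z\in\Fix^*(f^n)}\log\max\{r,|(f^n)'(z)|\}
=\frac1{d_n}\sum_{z\in\Fix^*(f^n)}\max\{t,\chi(z)\},\qquad t:=\frac{\log r}n.\]

Let $\Res(f)$ be the resultant of a homogeneous lift of $f$ whose largest coefficient has absolute value $1$. We set
\[R(f):=-\log|\Res(f)|+A\ \ge 0\qquad\text{and}\qquad\lambda_d:=\min\{|1|,|2|,\dots,|d|\}.\]
Here $A=0$ if $K$ is non-archimedean. If $K=\bC$, then $A$ is a constant depending only on $d$, fixed in Lemma~\ref{lm:estimates}. We have $\lambda_d=1$ unless the residue characteristic $p$ satisfies $0<p\le d$.

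\subsection{Locally uniform approximation at every truncation level}

For a fixed map, the convergence of averages of exponents to $L(f)$ goes back to Szpiro--Tucker \cite{ST} and Berteloot--Dupont--Molino \cite{BDM}. In characteristic $0$, Okuyama \cite{Ok} obtained the rate $O(n/d^n)$ for the non-superattracting fixed points of $f^n$, and the rate $O(d^{-n/2})$ for exact period $n$, with no control on the dependence on $f$. The locally uniform formula \cite[Theorem A]{GOV2} concerns non-archimedean fields of characteristic $0$. It states that
\begin{equation}\label{eq:GOV}
|L_n(f,r)-L(f)|\le C_d\bigl(|L(f)|+R(f)+|\log r|\bigr)\frac{\sigma_2(n)}{d_n},
\qquad \sigma_2(n):=\sum_{m|n}m^2,
\end{equation}
for $r\le\min_{1\le m\le d^n}|m|^{d^n}$. The complex analogue, for $r\le 1$, is \cite[Theorem 3.1]{GOV1}.

In positive residue characteristic, the condition on $r$ prevents the right hand side of \eqref{eq:GOV} from tending to $0$. Rivera-Letelier \cite{RL} recently extended \eqref{eq:GOV} to all $r\le\lambda_d^n$, as a consequence of his sharp version of Fatou's theorem. The resulting bound has order $\sigma_2(n)/d^n\ge n^2/d^n$ if $\lambda_d=1$, and at least $n^3/d^n$ if $0<\lambda_d<1$. The range is empty if $K$ has characteristic $0<p\le d$. Whenever $\lambda_d<1$, it misses the value $r=1$, which is the one that computes heights.

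Our first two results together cover every field and every $r>0$.

\begin{mainth}\label{tm:A}
Let $f\in\Rat_d(K)$, $n\ge1$ and $r=e^{nt}$. If
\[t\le\max\{\log\lambda_d,\ L(f)-4dR(f)\},\]
then
\[|L_n(f,r)-L(f)|\le\Bigl(8d^2R(f)+(2d-2)\,|L(f)-t|\Bigr)\frac n{d_n}.\]
\end{mainth}

\begin{mainth}\label{tm:B}
There is a constant $C$ depending only on $d$ with the following property. Let $f\in\Rat_d(K)$, $n\ge1$ and $r=e^{nt}$. If $t\ge L(f)-4dR(f)$, then
\[\bigl|L_n(f,r)-\max\{L(f),t\}\bigr|\le\frac{C\,R(f)}{\sqrt n}\exp\left(-\frac{n\,(L(f)-t)^2}{C\,R(f)^2}\right),\]
where the right hand side is read as $0$ if $R(f)=0$. Moreover, for $0<\delta\le R(f)$,
\[\frac1{d_n}\#\bigl\{z\in\Fix^*(f^n):|\chi(z)-L(f)|\ge\delta\bigr\}\le C\exp\left(-\frac{n\,\delta^2}{C\,R(f)^2}\right).\]
\end{mainth}

We always have $L(f)\le2R(f)$, so Theorem~\ref{tm:B} applies to $r=1$. Thus $L_n(f,1)$ converges to $\max\{L(f),0\}$ over any field, and it does so exponentially fast if $L(f)\neq0$.

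The last assertion of Theorem~\ref{tm:B} should be compared with the following results. In residue characteristic $0$ and for $L(f)>0$, Favre \cite{Fa}, refining \cite{FRL2}, showed that most periodic points have exponent at least about $L(f)/2$. Over $\bC$, de~Th\'elin, Dinh and Kaufmann \cite{DDK} proved that repelling cycles equidistribute exponentially fast. Large deviation principles and central limit theorems for periodic points are known under expansion hypotheses; see for instance \cite{CRL,DFKLL}. No expansion is assumed here, and $L(f)$ may be negative.

\subsection{Optimality}

The rate and the threshold $\lambda_d$ in Theorem~\ref{tm:A} cannot be improved, even for a single map. The same is true of both factors in Theorem~\ref{tm:B}.

\begin{mainth}\label{tm:C}
Let $K$ be non-archimedean.
\begin{enumerate}
\item If $d\ge3$ and $\lambda_d=1$, there are a polynomial $f$ of degree $d$ and $\eta>0$ such that $L_n(f,1)\le L(f)-\eta\,n/d_n$ for infinitely many $n$.
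\item If $\lambda_d<\rho\le1$, there are a separable polynomial $f$ of degree $d$ and $\eta>0$ such that $L_n(f,\rho^n)\ge L(f)+\eta\,2^n/d_n$ for all large $n$.
\item If $K=\bC_p$, there are a polynomial $f$ of degree $2p$ and $\sigma>0$ such that $L(f)=0$ and $L_n(f,1)\sim\sigma/\sqrt{2\pi n}$. For each small $t\neq0$ and all large $n$, this map satisfies $L_n(f,e^{nt})-\max\{0,t\}\ge e^{-nt^2/\sigma^2}$.
\end{enumerate}
\end{mainth}

We do not give examples over $\bC$ or in degree $2$, and we have not optimized the dependence of the constants on $d$.

It remains to ask whether the resultant is needed. In residue characteristic $0$ one would like a bound $|L_n(f,1)-L(f)|\le\eta_nL(f)$ with $\eta_n\to0$. Such a bound would imply a conjecture of Favre \cite[Introduction]{Fa}: every map with $L(f)>0$ has a repelling cycle in $\bP^1(K)$ of period at most some $N(d)$. This conjecture holds for $d=2$ and $d=3$, see \cite{Fa}. It fails in every other degree.

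\begin{mainth}\label{tm:D}
Let $K$ be non-archimedean of residue characteristic $0$, and let $d\ge4$ and $N\ge2$. For $0<|v|<1$, put
\[f(z):=z^{d-2}+\frac{u^2v}{z^2-u^2},\qquad\text{where }u:=v^{(d-2)^{N-1}}.\]
Then $L(f)>0$, and $f$ has no repelling cycle in $\bP^1(K)$ of period at most $N$. Consequently, for no $n$ does an inequality $|L_n(f,1)-L(f)|\le\eta L(f)+C$ with $\eta<1$ hold on all of $\Rat_d(K)$.
\end{mainth}

\subsection{Application over number fields}

Let $f$ be defined over a number field $k$. Give each place $v$ of $k$ its usual weight $w_v=[k_v:\bQ_v]/[k:\bQ]$, and let $L(f)_v$ be the Lyapunov exponent at $v$. Let $h$ be the absolute logarithmic Weil height, and let $h(f)$ be the height of the point of $\bP^{2d+1}$ given by the coefficients of $f$. The critical height $h_{\rm crit}(f)$ is the sum of the canonical heights of the critical points. We put
\[h_n(f):=\frac1{nd_n}\sum_{z\in\Fix^*(f^n)}h\bigl((f^n)'(z)\bigr),\qquad
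h_{\rm mult}(f):=\sum_vw_v\max\{L(f)_v,0\}.\]
In \cite[Proposition 8.1]{GOV2}, $h_n$ is compared with $h_{\rm crit}$ up to an additive constant that grows exponentially with $n$. We remove this growth and identify the limit of $h_n$.

\begin{mainth}\label{tm:E}
There is a constant $C$ depending only on $d$ such that, for all $f\in\Rat_d(\bar\bQ)$ and $n\ge1$,
\[|h_n(f)-h_{\rm mult}(f)|\le C\,\frac{h(f)+1}{\sqrt n}\]
and
\[-C(h(f)+1)\frac n{d^n}\le h_n(f)-h_{\rm crit}(f)\le\log\lcm(1,\dots,d)+C(h(f)+1)\frac n{d^n}.\]
\end{mainth}

The two heights do differ: for $f(z)=z^d$ we have $h_{\rm crit}(f)=0$ and $h_{\rm mult}(f)=\log d$.

\subsection*{Structure of the paper}
Section~2 collects the potential-theoretic identities and two algebraic estimates. Section~3 proves Theorem~\ref{tm:A}. It starts from the same identities as \cite{Ok,GOV1,GOV2}, but replaces Przytycki's lemma \cite{Pr} on a single return near a critical point by an estimate on all returns at once. Section~4 proves Theorem~\ref{tm:B}, using a one-sided comparison between periodic points and $\mu_f$ that needs no equidistribution theorem. Theorems~\ref{tm:C} and~\ref{tm:D} are proved in Section~5, and Theorem~\ref{tm:E} in Section~6.

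\section{Background and key algebraic estimates}

In Sections 2--4 we fix $f$ and write $L=L(f)$ and $R=R(f)$. We refer to \cite{BR,FRL1} for potential theory on $\sP^1$, which is valid in all characteristics.

\subsection{The Green function}

Let $\|\cdot\|$ be the maximum norm on $K^2$ if $K$ is non-archimedean, and the Hermitian norm otherwise. Put $\theta=1$ in the first case and $\theta=2$ in the second. If $p,q\in K^2$ are lifts of $x,y\in\bP^1$, the chordal distance is $[x,y]=|p\wedge q|/(\|p\|\|q\|)\le1$. It satisfies $[x,z]\le\theta\max\{[x,y],[y,z]\}$. For $a\in\bP^1$, the function $[\cdot,a]$ extends continuously to $\sP^1$, in which $\bP^1$ is dense. Pointwise statements about such functions will be checked on $\bP^1$ and extended by continuity.

For a lift $F=(F_0,F_1)$ of $f$, let $G_F:=\lim_n d^{-n}\log\|F^n\|$. When $|\Res F|=1$, we write $G=G_F$. The function $g:=G-\log\|\cdot\|$ descends to $\bP^1$ and extends continuously to $\sP^1$. Put $\gamma:=\sup|g|$ and
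\[\Phi(x,y):=\log[x,y]-g(x)-g(y)=\log|p\wedge q|-G(p)-G(q)\ \le\ 2\gamma.\]
This symmetric kernel extends to $\sP^1\times\sP^1$, separately continuously with values in $[-\infty,\infty)$. For every $y$ it satisfies
\begin{equation}\label{eq:normal}
\Delta\Phi(\cdot,y)=\delta_y-\mu_f\qquad\text{and}\qquad\int\Phi(\cdot,y)\rd\mu_f=0.
\end{equation}

Write $F(p)\wedge F(q)=(p\wedge q)\,B_F(p,q)$. The coefficients of the polynomial $B_F$ are universal quadratic forms over $\mathbb Z$ in those of $F$. The form $W(p):=B_F(p,p)$ has degree $2d-2$, and it is non-zero because $f$ is separable. Its zeros are the critical points of $f$, and $\sum_c$ will denote a sum over these $2d-2$ points. We have $f^\#(x)=|W(p)|\,\|p\|^2/\|F(p)\|^2$. Put
\[\varphi:=\sum_c\Phi(\cdot,c).\]

The following identities are known; see \cite[\S\S2--3]{GOV2}, where the last one is quoted from Okuyama and Stawiska. We give a proof that works in every characteristic.

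\begin{lemma}\label{lm:identities}
For $x,a\in\bP^1$ and $n\ge1$,
\begin{gather}
\Phi(f(x),a)=\sum_{y\in f^{-1}(a)}\Phi(x,y),\label{eq:pull}\\
\log f^\#=L+\varphi+2g\circ f-2g,\label{eq:deriv}\\
\sum_{z\in\Fix(f^n)}\Phi(z,x)=\Phi(f^n(x),x).\label{eq:fix}
\end{gather}
\end{lemma}

\begin{proof}
Take $|\Res F|=1$. If $P$ is a non-zero form, then $\log|P|-(\deg P)G$ differs by a constant from the sum of the functions $\Phi(\cdot,z)$ over the zeros $z$ of $P$. Apply this to $F\wedge q$, where $q$ lifts $a$, and to $W$. Since $G\circ F=dG$, we get \eqref{eq:pull} and \eqref{eq:deriv} up to additive constants. These constants are found by integrating against the invariant measure $\mu_f$ and using \eqref{eq:normal}.

As $|\Res F^n|=1$, it suffices to prove \eqref{eq:fix} for $n=1$. Factor $P(p):=F(p)\wedge p$ as $\prod_j(p\wedge q_j)$. The two sides of \eqref{eq:fix} differ by $\sum_jG(q_j)$. Write $F(q_j)=\alpha_jq_j$, so that $(d-1)G(q_j)=\log|\alpha_j|$. After conjugating in $\mathrm{SL}_2(K)$, we may assume that the first coordinates $q_{j,0}$ are non-zero. Since $P=F_0p_1-F_1p_0$,
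\[\prod_j\alpha_jq_{j,0}=\prod_jF_0(q_j)=\pm\Res(P,F_0)=\pm F_0(0,1)\Res F.\]
Moreover $F_0(0,1)=P(0,1)=\pm\prod_jq_{j,0}$. Hence $\prod_j|\alpha_j|=1$, and $\sum_jG(q_j)=0$.
\end{proof}

By \eqref{eq:deriv}, $\chi(z)-L$ is the average of $\varphi$ over the cycle of $z$.

\subsection{Estimates in terms of the resultant}

\begin{lemma}\label{lm:estimates}
The constant $A$ can be chosen, with $A=0$ if $K$ is non-archimedean, so that
\begin{equation}\label{eq:gamma}
\gamma\le\frac{2d-1}{2d(d-1)}\,R,
\end{equation}
and so that, with $M:=\theta^{-5}e^{2R}$, every critical point $c$ and all $x,y\in\bP^1$ satisfy
\begin{equation}\label{eq:lip}
[f(x),f(y)]\le M\,[x,y]\,\max\{[x,c],[x,y]\}.
\end{equation}
In particular $R\ge0$, $M\ge1$ and $L\le2R$.
\end{lemma}

\begin{proof}
Let $F$ be a lift whose largest coefficient has absolute value $1$, and put $R_0:=-\log|\Res F|$. The constants $A_1,A_2\ge0$ below depend only on $d$, and they vanish if $K$ is non-archimedean.

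Elimination theory gives $e^{-R_0-A_1}\le\|F(p)\|\le e^{A_1}$ for $\|p\|=1$; see \cite[Lemma 2.2]{GOV2}. Hence $R_0\ge-2A_1$ and
\[-R_0-A_1\le(d-1)(G_F-\log\|\cdot\|)\le A_1.\]
Since $G=G_F+R_0/(2d(d-1))$, the bound \eqref{eq:gamma} holds as soon as $A\ge4A_1$.

Choose unit lifts $\tilde c,p,q$ of $c,x,y$ with $\|p-\tilde c\|\le\theta[x,c]$ and $\|q-p\|\le\theta[x,y]$. As $B_F(\tilde c,\tilde c)=0$, we have $|B_F(p,q)|\le e^{A_2}\max\{[x,c],[x,y]\}$. Now
\[[f(x),f(y)]=[x,y]\,\frac{|B_F(p,q)|}{\|F(p)\|\,\|F(q)\|},\]
so we may take $A=4A_1+A_2+3\log\theta$. Finally, $f$ is surjective and $M$-Lipschitz, which gives $M\ge1$ and $f^\#\le M$.
\end{proof}

We will use \eqref{eq:gamma} in the forms
\begin{equation}\label{eq:numerics}
\gamma\le R,\qquad(2d-2)\,2\gamma\le4R,\qquad(2d-2)(2R+2\gamma)\le4dR.
\end{equation}

\section{Approximation at the optimal rate}

\subsection{Returns near a critical point}

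Fix a critical point $c$. Consider an orbit segment $x_0,\dots,x_k$ of length $k$, where $x_j=f^j(x_0)$, and put $\rho_j:=[x_j,c]$. For $i\le l$, let $\Pi[i,l]$ be the product of $\rho_i,\dots,\rho_l$ with one smallest factor omitted. Given $Q\ge1$, we call the segment \emph{$Q$-bad} if $\Pi[0,k]<Q^{-k}$.

Denker, Przytycki and Urba\'nski \cite{DPU} showed that, for a critical point in the Julia set of a complex map, there is no bad segment when $Q$ is large. The next lemma is a version of their argument for an arbitrary critical point and an arbitrary field. Put
\[Q_0:=\theta^4M\qquad\text{and}\qquad Q_1:=\theta Q_0=e^{2R}.\]

\begin{lemma}\label{lm:trap}
Let $Q\ge Q_0$. Let $x_0,\dots,x_k$ be a $Q$-bad segment with no proper $Q$-bad subsegment. Then there are a closed ball $B\subset\bP^1$ of positive radius centered at $c$, and a number $\kappa<\theta^{-2}$, such that:
\begin{enumerate}
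\item $x_0\in B$ and $f^k(B)\subset B$;
\item $f^l$ is $\kappa$-Lipschitz on $B$ for every $l\ge1$;
\item the unique fixed point $w$ of $f^k$ in $B$ satisfies $\prod_{l=0}^{k-1}[f^l(w),c]<(\theta/Q)^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0<l<k$. If $\rho_l$ were the smallest of $\rho_0,\dots,\rho_l$, or the smallest of $\rho_l,\dots,\rho_k$, we would have $\Pi[0,k]=\Pi[0,l]\,\Pi[l,k]\ge Q^{-k}$, which is false. Apply this to an index $l$ minimizing $\rho_l$ over $0<l<k$. We find that $\rho:=\max\{\rho_0,\rho_k\}$ satisfies $\rho<\rho_j$ for all $0<j<k$. Therefore
\[\Pi[0,k]=\rho\,\rho_1\cdots\rho_{k-1}<Q^{-k}\qquad\text{and}\qquad\Pi[l,k]=\rho_l\cdots\rho_{k-1}\ge Q^{-(k-l)}.\]
Dividing, we get
\[\rho\,\rho_1\cdots\rho_{l-1}<Q^{-l}\qquad(1\le l\le k).\]
All the inequalities involving $\rho$ are strict. So if $\rho=0$, we may replace it by a small positive number.

Let $B:=\{y:[y,c]\le\theta\rho\}$, which has diameter at most $\theta^2\rho$. For $1\le l\le k$ put
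\[\kappa_l:=\theta\,(\theta M)^l\rho\,\rho_1\cdots\rho_{l-1}<\theta^{1-3l}\le\theta^{-2}.\]
We claim that $f^l$ is $\kappa_l$-Lipschitz on $B$. For $l=1$ this is \eqref{eq:lip}. Suppose it holds for some $l<k$. Then $f^l(B)$ contains $x_l$ and has diameter at most $\rho<\rho_l$, so it lies within distance $\theta\rho_l$ of $c$. By \eqref{eq:lip}, $f$ is $\theta M\rho_l$-Lipschitz on $f^l(B)$. This proves the claim.

The set $f^k(B)$ contains $x_k$ and has diameter at most $\rho$, so it lies in $B$. This gives (i), and (ii) with $\kappa=\max_l\kappa_l$. Since $B$ is complete, $f^k$ has a unique fixed point $w$ in $B$. We have $[w,c]\le\theta\rho$ and $[f^l(w),c]\le\theta\rho_l$ for $0<l<k$, which gives (iii).
\end{proof}

We say that a cycle $\cC\subset\bP^1$ \emph{captures} $c$ if $\prod_{z\in\cC}[z,c]<Q_0^{-\#\cC}$.

\begin{lemma}\label{lm:capture}
Let $\cC$ be a cycle of exact period $m$, and let $w$ be a point of $\cC$ closest to $c$.
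\begin{enumerate}
\item For $0\le l<m$, we have $\prod_{j=1}^l[f^j(w),c]\ge Q_0^{-l}$.
\item If $\cC$ captures $c$, then $\cC$ is attracting and $f^{jm}(c)\to w$ as $j\to\infty$. Moreover, there are a ball $B$ containing $c$ and $w$, and a number $\kappa<\theta^{-2}$, such that every $f^l$ with $l\ge1$ is $\kappa$-Lipschitz on $B$.
\end{enumerate}
If no cycle captures $c$, then $\prod_{j=1}^n[f^j(c),c]\ge Q_1^{-n}$ for every $n\ge1$.
\end{lemma}

\begin{proof}
No segment of $\cC$ of length less than $m$ is $Q_0$-bad. Otherwise, take a minimal bad subsegment, of length $k<m$. By Lemma~\ref{lm:trap}, its first point converges under $f^k$ to a fixed point of $f^k$. Being periodic, it equals that fixed point, contradicting $k<m$. This proves (i).

If $\cC$ captures $c$, then the segment $w,f(w),\dots,f^m(w)$ is $Q_0$-bad. It is minimal by the previous paragraph, so (ii) follows from Lemma~\ref{lm:trap}.

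If the last inequality fails, then the segment $c,f(c),\dots,f^n(c)$ is $Q_1$-bad. Lemma~\ref{lm:trap}(iii), applied to a minimal $Q_1$-bad subsegment, gives a cycle that captures $c$.
\end{proof}

\subsection{Regularized exponents}

By Lemma~\ref{lm:capture}(ii), a critical point $c$ is captured by at most one cycle. When this happens, let $w_c$ be the point of that cycle closest to $c$. Let $E$ be the union of the capturing cycles. It consists of at most $2d-2$ cycles, all attracting.

For a periodic point $z$, we remove the closest approach to $c$ by setting
\[\Phi^*(z,c):=\begin{cases}-g(z)-g(c)&\text{if $c$ is captured and $z=w_c$,}\\ \Phi(z,c)&\text{otherwise.}\end{cases}\]
If $z$ has exact period $m$, we put
\[\chi^*(z):=L+\frac1m\sum_c\sum_{j=0}^{m-1}\Phi^*(f^j(z),c).\]

\begin{proposition}\label{pr:regular}
Let $Z$ be either $\Fix(f^n)$ or $\Fix^*(f^n)$.
\begin{enumerate}
\item We have $\chi\le\chi^*$, with equality outside $E$. At most $(2d-2)n$ points of $Z$ lie in $E$.
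\item Every periodic point $z$ satisfies $L-4dR\le\chi^*(z)\le L+4R$.
\item We have $\bigl|\sum_{z\in Z}(\chi^*(z)-L)\bigr|\le4dRn$.
\end{enumerate}
\end{proposition}

\begin{proof}
An attracting point has multiplicity at most $1$ in $Z$, so (i) is clear.

Consider the average of $\Phi^*(\cdot,c)$ over a cycle. It is at most $2\gamma$. It is at least $-\log Q_0-2\gamma$: by definition if the cycle does not capture $c$, and by Lemma~\ref{lm:capture}(i) if it does. Summing over $c$ and using \eqref{eq:numerics} gives (ii).

For (iii), fix $c$ and put $U_m:=\sum_{z\in\Fix(f^m)}\Phi^*(z,c)$. We claim that
\begin{equation}\label{eq:Um}
\sum_{m=1}^n|U_m|\le(2R+2\gamma)\,n.
\end{equation}
If $c$ is not captured, then $U_m=\Phi(f^m(c),c)$ by \eqref{eq:fix}, and \eqref{eq:Um} follows from the last assertion of Lemma~\ref{lm:capture}.

Suppose that $c$ is captured. Let $m_0$ be the exact period of $w=w_c$, and take $B$ and $\kappa$ from Lemma~\ref{lm:capture}(ii). If $m_0\nmid m$, then again $U_m=\Phi(f^m(c),c)$. Moreover
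\[[f^m(c),f^m(w)]\le\kappa\,[c,w]\le\kappa\,[f^m(w),c],\]
so that $[f^m(c),c]\ge\theta^{-1}[f^m(w),c]$. Hence
\[|U_m|\le-\log[f^m(w),c]+\log\theta+2\gamma.\]
If $m_0\mid m$, then $w$ is a simple point of $\Fix(f^m)$. For $x\in B\setminus\{w\}$, \eqref{eq:fix} gives
\[\sum_{z\in\Fix(f^m)\setminus\{w\}}\Phi(z,x)=\log\frac{[f^m(x),x]}{[w,x]}-g(f^m(x))+g(w).\]
The ratio lies between $\theta^{-1}$ and $\theta$, because $[f^m(x),w]\le\kappa[x,w]$. Letting $x\to c$, we get
\[|U_m|\le\log\theta+2\gamma.\]
By Lemma~\ref{lm:capture}(i), the sum of $-\log[f^m(w),c]$ over all $m\le n$ with $m_0\nmid m$ is at most $n\log Q_0$. Since $\log Q_0+\log\theta=2R$, this proves \eqref{eq:Um}.

Multiplicities in $\Fix(f^m)$ are constant along cycles. Indeed, if one of them exceeds $1$, then the cycle contains no critical point, and $f$ conjugates the germs of $f^m$ at consecutive points. Therefore
\[\sum_{z\in Z}(\chi^*(z)-L)=\sum_c\sum_{z\in Z}\Phi^*(z,c).\]
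The inner sum is $U_n$ or $\sum_{m|n}\mu(n/m)U_m$. So (iii) follows from \eqref{eq:Um} and \eqref{eq:numerics}.
\end{proof}

\subsection{Proof of Theorem~\ref{tm:A}}

We use the following form of Fatou's bound:
\begin{equation}\label{eq:fatou}
\text{\emph{at most $2d-2$ cycles of $f$ in $\bP^1$ have exponent less than $\log\lambda_d$.}}
\end{equation}
It is classical over $\bC$. For non-archimedean $K$ it is \cite[Corollary 1.1]{RL}, and the case $\lambda_d=1$ already follows from \cite[Theorem 1.5]{BIJL}.

By Proposition~\ref{pr:regular}(iii),
\begin{equation}\label{eq:main}
\Bigl|d_n\bigl(L_n(f,r)-L\bigr)-\sum_{z\in\Fix^*(f^n)}\bigl(\max\{t,\chi(z)\}-\chi^*(z)\bigr)\Bigr|\le4dRn.
\end{equation}
A term of the sum can be negative only if $z\in E$, and it is then at least $t-L-4R$. There are at most $(2d-2)n$ such terms.

A term can be positive only if $\chi(z)\le\chi^*(z)<t$, and it is then at most $t-L+4dR$. If $t\le L-4dR$, there is no such term, by Proposition~\ref{pr:regular}(ii). If $t\le\log\lambda_d$, there are at most $(2d-2)n$ of them, by \eqref{eq:fatou}.

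In both cases the sum is at most $(2d-2)n\,(4dR+|L-t|)$ in absolute value. Since $4d+4d(2d-2)\le8d^2$, the theorem follows.\qed

\section{Approximation at an arbitrary truncation level}

Put $S_k:=\sum_{j=0}^{k-1}\varphi\circ f^j$ and $y^+:=\max\{y,0\}$. We first reduce Theorem~\ref{tm:B} to the distribution of $S_k$ under $\mu_f$, and then estimate that distribution.

\subsection{Comparing periodic points with the equilibrium measure}

\begin{lemma}\label{lm:compare}
For all $n,k\ge1$ and $\tau\in\mathbb R$,
\[\sum_{z\in\Fix(f^n)}\max\{\tau,\chi(z)-L\}\le(d^n+1)\int\max\{\tau,S_k/k\}\rd\mu_f+\frac{4\gamma d^k}k.\]
\end{lemma}

\begin{proof}
Put $u:=\max\{k\tau,S_k\}$, a continuous real function on $\sP^1$. For a periodic point $z$, the number $\chi(z)-L$ is the average of $S_k/k$ over its cycle. By convexity, the left hand side is at most $\frac1k\sum_{z\in\Fix(f^n)}u(z)$.

By \eqref{eq:pull}, $S_k$ is a sum of $D:=2d^k-2$ functions of the form $\Phi(\cdot,y)$. Hence $\Delta S_k\ge-D\mu_f$. Constants satisfy the same inequality, and it is preserved under taking maxima. So $\nu:=\Delta u+D\mu_f$ is a positive measure of mass $D$. By the Riesz decomposition and \eqref{eq:normal},
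\[u(x)=\int u\rd\mu_f+\int\Phi(x,y)\rd\nu(y)\qquad\text{for all }x\in\sP^1.\]
By \eqref{eq:fix}, the function $y\mapsto\sum_{z\in\Fix(f^n)}\Phi(z,y)$ is at most $2\gamma$ on $\bP^1$, hence on $\sP^1$. Summing the last formula over $x\in\Fix(f^n)$ gives
\[\sum_{z\in\Fix(f^n)}u(z)\le(d^n+1)\int u\rd\mu_f+2\gamma D.\qedhere\]
\end{proof}

\subsection{Exponential moments}

The use of the transfer operator on functions with logarithmic poles goes back to complex pluripotential theory; see \cite{DNS}. To obtain a Gaussian bound for the unbounded function $\varphi$, we use that its poles are critical points. This yields an inequality of Lasota--Yorke type.

\begin{proposition}\label{pr:moments}
Suppose that $R>0$. There is a constant $C_0$ depending only on $d$ such that, for all $n\ge1$ and $|s|\le1/(C_0R)$,
\[\int e^{sS_n}\rd\mu_f\le C_0\exp(C_0ns^2R^2).\]
\end{proposition}

\begin{proof}
Write $\Phi_a:=\Phi(\cdot,a)$. By H\"older's inequality, it suffices to fix a critical point $c$ and to prove the same statement for $X_n:=\sum_{j=0}^{n-1}\Phi_c\circ f^j$.

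Let $\Lambda u(x):=\frac1d\sum_{y\in f^{-1}(x)}u(y)$, where preimages are counted with their local degrees. We have $\int\Lambda u\rd\mu_f=\int u\rd\mu_f$ and $\Lambda(u\cdot v\circ f)=v\,\Lambda u$. By \eqref{eq:pull} and symmetry,
\begin{equation}\label{eq:transfer}
\Lambda\Phi_a=d^{-1}\Phi_{f(a)}.
\end{equation}
Put $\alpha:=1/(5R)$, and for $a\in\bP^1$ put
\[H_a:=\exp\bigl(\alpha(2\gamma-\Phi_a)\bigr)\ge1.\]
Let $\cH$ be the set of finite convex combinations of the functions $H_a$. Below, $H$ and $H'$ denote elements of $\cH$ that may change from one occurrence to the next. Pointwise inequalities are understood outside finitely many points of $\bP^1$, which form a $\mu_f$-null set.

\smallskip
\emph{Step 1: the action of $\Lambda$ on $\cH$.} By \eqref{eq:transfer} and \eqref{eq:numerics},
\[\prod_{y\in f^{-1}(x)}H_a(y)=e^{2\alpha(d-1)\gamma}H_{f(a)}(x)\le\tfrac32H_{f(a)}(x).\]
For numbers $h_i\ge1$ we have $\sum(h_i-1)\le\prod h_i-1$. Hence $\Lambda H_a\le1+\frac34H_{f(a)}$, and so
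\begin{equation}\label{eq:LY}
\Lambda^jH_a\le4+(3/4)^jH_{f^j(a)}\le5H_{f^j(a)}.
\end{equation}
Since $\log H_b\ge0$ has integral $2\alpha\gamma\le1$ for every $b$, the term $(3/4)^jH_{f^j(a)}$ tends to $0$ in measure. For every $T>0$ we have $\int\min\{H_a,T\}\rd\mu_f\le\int\min\{\Lambda^jH_a,T\}\rd\mu_f$. Letting $j\to\infty$ and then $T\to\infty$, we get
\begin{equation}\label{eq:intH}
\int H_a\rd\mu_f\le4.
\end{equation}

\smallskip
\emph{Step 2: a pointwise bound on $X_j$.} Apply \eqref{eq:lip} with $y=a$ if $[x,a]\le[x,c]$, and with $y=c$ otherwise. This gives
\[\min\{[f(x),f(a)],[f(x),f(c)]\}\le e^{2R}\,[x,a]\,[x,c].\]
By induction on $j\ge1$, it follows that
\[\min_{b}\,[f^j(x),b]\le e^{2Rj}\,[x,a]\prod_{i=0}^{j-1}[f^i(x),c],\]
where $b$ runs over the $j+1$ points $f^j(a),f(c),\dots,f^j(c)$. We also have
\[|\Phi_c|\le-\log[\cdot,c]+2\gamma\qquad\text{and}\qquad[\cdot,b]^{-\alpha}\le H_b\le e^{4\alpha\gamma}[\cdot,b]^{-\alpha}.\]
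Therefore
\begin{equation}\label{eq:pointwise}
e^{\alpha|X_j|}H_a\le e^{\alpha(2Rj+2\gamma j+4\gamma)}\sum_bH_b\circ f^j\le e^{3j}\,H\circ f^j.
\end{equation}

\smallskip
\emph{Step 3: the twisted operator.} Let $s=\pm\epsilon\alpha$, where $\epsilon>0$ is smaller than a suitable absolute constant. Put $k:=\lfloor1/(6\epsilon)\rfloor$, so that $e^{3k\epsilon}\le2$, and define
\[\cL u:=\Lambda^k(e^{sX_k}u).\]
For $0\le j\le k$, \eqref{eq:pointwise} and the inequality of arithmetic and geometric means give
\begin{equation}\label{eq:young}
e^{sX_j}H_a\le\bigl(e^{\alpha|X_j|}H_a\bigr)^\epsilon H_a^{1-\epsilon}\le2\bigl(\epsilon\,H\circ f^j+H_a\bigr).
\end{equation}
Take $j=k$ and use \eqref{eq:LY}. Since $2\epsilon+2(3/4)^k\le\frac12$, for each $H\in\cH$ there is $H'\in\cH$ with
\begin{equation}\label{eq:LH}
\cL H\le8+\tfrac12H'.
\end{equation}

Next we estimate $\cL1$. By \eqref{eq:pointwise}, $e^{|sX_k|}\le2(H\circ f^k)^{1/2}$. As $e^y\le1+y+y^2e^{|y|}$ for real $y$,
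\[\cL1\le1+\epsilon\alpha\,|\Lambda^kX_k|+2\epsilon^2H^{1/2}\,\alpha^2\Lambda^k(X_k^2).\]
We have $\alpha|\Phi_a|\le1+\log H_a\le5H_a^{1/4}$. By \eqref{eq:transfer}, $\Lambda^kX_k=\sum_{l=1}^kd^{-l}\Phi_{f^l(c)}$, so $\alpha|\Lambda^kX_k|\le5H$. For $0\le i\le j<k$, \eqref{eq:transfer} also gives
\[\Lambda^k\bigl(\Phi_c\circ f^i\cdot\Phi_c\circ f^j\bigr)=d^{\,i-j}\,\Lambda^{k-j}\bigl(\Phi_c\,\Phi_{f^{j-i}(c)}\bigr).\]
Here $\alpha^2|\Phi_c\Phi_b|\le25\bigl(\frac12H_c+\frac12H_b\bigr)^{1/2}$ for every $b$. By concavity and \eqref{eq:LY}, $\Lambda^l(H^{1/2})\le(5H')^{1/2}$. The weights $d^{\,i-j}$ add up to at most $2k$. Using concavity once more, we obtain
\[\alpha^2\Lambda^k(X_k^2)\le100\,k\,(5H)^{1/2}.\]
Since $k\epsilon\le1$ and $(HH')^{1/2}\le\frac12(H+H')$, there is an absolute constant $C_1$ such that
\begin{equation}\label{eq:L1}
\cL1\le1+C_1\epsilon H.
\end{equation}

\smallskip
\emph{Step 4: iteration.} From \eqref{eq:LH} and \eqref{eq:L1} we get
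\[\cL(1+2C_1\epsilon H)\le(1+16C_1\epsilon)(1+2C_1\epsilon H').\]
Hence $\cL^q1\le(1+16C_1\epsilon)^q(1+2C_1)H$ for all $q\ge0$. Write $n=qk+j$ with $0\le j<k$. By \eqref{eq:young} and \eqref{eq:intH},
\[\int e^{sX_n}\rd\mu_f=\int e^{sX_j}\,\cL^q1\rd\mu_f\le16\,(1+2C_1)\,e^{16C_1\epsilon q}.\]
As $q\le n/k\le12\epsilon n$ and $\epsilon=5R|s|$, this is the required bound.
\end{proof}

\subsection{Proof of Theorem~\ref{tm:B}}

If $t\ge L+4R$, then $L_n(f,r)=t$ by Proposition~\ref{pr:regular}. This settles the case $R=0$. So assume $R>0$, and let $0\le\delta\le4dR$.

For $s>0$ we have $y^+\le e^{sy}/s$. Hence Proposition~\ref{pr:moments} gives
\[\int(|S_k|-k\delta)^+\rd\mu_f\le\frac{2C_0}s\exp\bigl(-sk\delta+C_0ks^2R^2\bigr)\qquad\text{if }s\le\frac1{C_0R}.\]
Take $s=\eta\bigl(\delta/R^2+1/(R\sqrt k)\bigr)$ with $\eta=1/((4d+1)C_0)$, and take $k=\lceil n/2\rceil$. We obtain
\begin{equation}\label{eq:tail}
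\int\Bigl(\frac{|S_k|}k-\delta\Bigr)^+\rd\mu_f=O(\Theta),\qquad
\Theta=\Theta_n(\delta):=\frac R{\sqrt n}\exp\Bigl(-\frac{n\delta^2}{C_2R^2}\Bigr).
\end{equation}
Here and below, $C_2$ and the implied constants depend only on $d$. Since $\delta\le4dR$, we can choose $C_2$ so large that $Rd^{n/2}$ and $Rn$ are both $O(d^n\Theta)$.

Let $\tau=\pm\delta$. As $\int S_k\rd\mu_f=0$, we have
\[\int\max\{\tau,S_k/k\}\rd\mu_f\le\tau^++\int\bigl(|S_k|/k-\delta\bigr)^+\rd\mu_f.\]
Now apply Lemma~\ref{lm:compare} and \eqref{eq:tail}. Replacing $\chi$ by $\chi^*$ changes at most $(2d-2)n$ terms, each by at most $4R+\delta$. Therefore
\[\sum_{z\in\Fix(f^n)}\max\{\tau,\chi^*(z)-L\}\le(d^n+1)\tau^++O(d^n\Theta).\]
We use the identities
\begin{equation}\label{eq:max}
\max\{\delta,y\}=\delta+(y-\delta)^+\qquad\text{and}\qquad\max\{-\delta,y\}=y+(-y-\delta)^+
\end{equation}
with $y=\chi^*(z)-L$. Together with Proposition~\ref{pr:regular}(iii), they give
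\begin{equation}\label{eq:concentration}
\sum_{z\in\Fix(f^n)}\bigl(|\chi^*(z)-L|-\delta\bigr)^+=O\bigl(d^n\Theta_n(\delta)\bigr).
\end{equation}
The terms are non-negative and $\Fix^*(f^n)\le\Fix(f^n)$. So \eqref{eq:concentration} also holds for the sum over $\Fix^*(f^n)$.

Let $L-4dR\le t<L+4R$, and take $\delta=|L-t|$. Then
\[d_n\bigl(L_n(f,r)-L\bigr)=\sum_{z\in\Fix^*(f^n)}\max\{t-L,\chi^*(z)-L\}+O(Rn).\]
By \eqref{eq:max}, \eqref{eq:concentration} and Proposition~\ref{pr:regular}(iii), the right hand side is $d_n(t-L)^++O(d^n\Theta)$. This is the first assertion.

For the second, let $0<\delta\le R$. We may assume $\delta\sqrt n\ge R$, since otherwise the bound is trivial for $C\ge e$. Each $z\notin E$ with $|\chi(z)-L|\ge\delta$ contributes at least $\delta/2$ to the sum \eqref{eq:concentration} taken with $\delta/2$ in place of $\delta$. So the number of points to be counted is at most $(2d-2)n+O\bigl(d^n\Theta_n(\delta/2)/\delta\bigr)$, which gives the result.\qed

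\section{Optimality}

In this section $K$ is non-archimedean and $\cO_K=\{|z|\le1\}$. Closed disks have their radii in $|K^*|$. We use freely that a non-constant polynomial maps closed disks onto closed disks. Likewise, the preimage of a closed disk is a finite union of closed disks, each of which is mapped onto it.

\subsection{The rate: proof of Theorem~\ref{tm:C}(i)}

Fix $b\in K$ with $\beta:=|b|>1$. For $a\in\cO_K$ put
\[f_a(z):=a+bz^2(z^{d-2}-1)\qquad\text{and}\qquad P_j(a):=f_a^j(0).\]
Points outside $\cO_K$ escape to $\infty$. The set $f_a^{-1}(\cO_K)$ is the union of the disk $\{|z|\le\beta^{-1/2}\}$ and of the disks $D_\zeta:=\{|z-\zeta|\le\beta^{-1}\}$ with $\zeta^{d-2}=1$. Each $D_\zeta$ maps bijectively onto $\cO_K$.

Let $x\in f_a^{-1}(\cO_K)$. Since $|2|=|d-2|=1$, we have $|f_a'(x)|=\beta|x|$. By Taylor's formula,
\begin{equation}\label{eq:taylor}
|f_a(y)-f_a(x)|=\beta\,|x|\,|y-x|\qquad\text{if }|y-x|<|x|.
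\end{equation}

Suppose that $|a|=1$ and that $0$ has a bounded orbit under $f=f_a$. Each of the $d-2$ non-zero finite critical points $c$ satisfies $|f(c)|=\beta$, so its escape rate $\lim d^{-n}\log|f^n(c)|$ is $\frac{\log\beta}{d-1}$. By Przytycki's formula \cite[\S3.2]{FRL2}, $L(f)$ is $\log|d|$ plus the sum of the escape rates of the finite critical points. Thus $L(f)=\frac{d-2}{d-1}\log\beta$.

The product of the finite fixed points of $f^m$ is $\pm P_m(a)\,b^{-(d^m-1)/(d-1)}$. Hence the sum of their exponents is
\[d^mL(f)+\frac{\log\beta}{d-1}+\log|P_m(a)|.\]
By \eqref{eq:fatou}, $f$ has only finitely many attracting cycles. So for every large prime $n$,
\[d_n\bigl(L_n(f,1)-L(f)\bigr)=\log|P_n(a)|.\]
It remains to find such an $a$ with $|P_n(a)|\le\beta^{-n/3}$ for infinitely many primes $n$.

Call a closed disk $B\subset\cO_K$ of parameters \emph{$m$-full} if $P_m(B)=\cO_K$. The disk $\cO_K$ is $1$-full. We show that an $m$-full disk $B$ contains, for every large $n$, a $(2n-1)$-full disk $B'$ on which $|P_n|\le\beta^{-n/3}$. Moreover, the radius of $B'$ tends to $0$ as $n\to\infty$.

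Put $B_m:=B$. Given a $j$-full disk $B_j$, choose a disk $B_{j+1}\subset B_j$ with $P_j(B_{j+1})=D_1$. On $B_{j+1}$ the parameter $a$ is constant modulo the maximal ideal. So $P_{j+1}$ maps $B_{j+1}$ onto $\cO_K$, with the same degree as $P_j:B_{j+1}\to D_1$. In particular, the degree of $P_j$ on $B_j$ never exceeds its initial value $e$. The radius of $B_j$ therefore shrinks by a factor at least $\beta^{1/e}$ at each step.

For $1\le i<m$, the polynomial $P_i$ has no zero in $B_{2m}$. Indeed, $i$ has a multiple $i'$ with $m\le i'<2m$, and $P_{i'}$ takes values in $D_1$ there. So $\varpi:=\prod_{1\le i<m}|P_i|$ is a positive constant on $B_{2m}$. Let $n>2m$ be large, put $\rho:=(\varpi\beta^{n-1})^{-1/2}\le\beta^{-n/3}$, and choose a disk $B'\subset B_n$ with $P_n(B')=\{|w|\le\rho\}$. On $B'$ we have
\[|P_{n+j}-P_j|=\beta^j\,|P_n|^2\prod_{1\le i<j}|P_i|\qquad(1\le j\le n-1).\]
This is clear for $j=1$. It follows by induction from \eqref{eq:taylor}, because for $j<n-1$ and $n$ large the right hand side is less than $|P_j|$. Taking $j=n-1$, we see that $P_{2n-1}-P_{n-1}$ maps $B'$ onto $\cO_K$. As $P_{n-1}(B')\subset D_1$, the disk $B'$ is $(2n-1)$-full.

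Start from $B=\cO_K$ and repeat this construction with larger and larger primes $n$. We get nested disks, contained in $D_1$, whose radii tend to $0$. Their common point is the required parameter.\qed

\subsection{The threshold: proof of Theorem~\ref{tm:C}(ii)}

Let $p\le d$ be the residue characteristic, and let $q$ be the largest power of $p$ with $q\le d$. Then $|q|=\lambda_d$. Choose $b$ with $0<|b|<\rho$, and put
\[f(z):=z^q+bz+b^2z^d.\]
This map is separable and sends $\cO_K$ into itself. On $\cO_K$ we have $|f'|\le\rho':=\max\{|q|,|b|\}<\rho$.

The reduction of $f^n(z)-z$ is $z^{q^n}-z$. By Hensel's lemma, $f$ has at least $q^n/2$ points of exact period $n$ in $\cO_K$, and they satisfy $\chi\le\log\rho'$. Take $t=\log\rho$ in \eqref{eq:main}. The $O(n)$ terms with $z\in E$ are bounded below, and all other terms are non-negative. At least $q^n/2-O(n)$ of them are at least $\log(\rho/\rho')$. Hence
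\[d_n\bigl(L_n(f,\rho^n)-L(f)\bigr)\ge\tfrac12q^n\log(\rho/\rho')-O(n).\qed\]

\subsection{The Gaussian regime: proof of Theorem~\ref{tm:C}(iii)}

Put $\sigma:=\frac{p-1}{2p}\log|p|^{-1}$ and $d=2p$. Choose $b\in\bC_p$ with $|b|=e^\sigma/|p|$, and let
\[f(z):=b\,(z^p-1)(z^p-p).\]
Points outside $\cO_K$ escape to $\infty$. The set $f^{-1}(\cO_K)$ is the disjoint union of
\[U_+:=\{|z^p-1|\le|b|^{-1}\}\qquad\text{and}\qquad U_-:=\{|z^p-p|\le|b|^{-1}\}.\]
Each of them maps onto $\cO_K$ with degree $p$. From $f'(z)=bpz^{p-1}(2z^p-1-p)$ we get $|f'|=e^{\pm\sigma}$ on $U_\pm$.

The points with a prescribed itinerary of length $n$ in $U_\pm$ form a finite union of closed disks of radius less than $1$. These disks are mapped onto $\cO_K$ by $f^n$, with total degree $p^n$. On each of them, $f^n(z)-z$ has as many zeros as $f^n$. So each itinerary is followed by exactly $p^n$ fixed points of $f^n$.

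The exponent of a random finite fixed point of $f^n$ is thus distributed as $Y_n:=\sigma(\xi_1+\dots+\xi_n)/n$, where the $\xi_i$ are independent uniform signs. Hence, for fixed $t$,
\[L_n(f,e^{nt})=\mathbb E\max\{t,Y_n\}+O(d^{-n/2})=t^++\mathbb E(Y_n-|t|)^++O(d^{-n/2}).\]
This tends to $t^+$ for every $t$, so $L(f)=0$ by Theorems~\ref{tm:A} and~\ref{tm:B}. The central limit theorem gives $\mathbb E\,Y_n^+\sim\sigma/\sqrt{2\pi n}$. For $0<|t|<\sigma$, Cram\'er's theorem gives $\mathbb E(Y_n-|t|)^+=e^{-nI(t)+o(n)}$, where $I(t)\sim t^2/(2\sigma^2)$ as $t\to0$. Both assertions follow.\qed

\subsection{The resultant is needed: proof of Theorem~\ref{tm:D}}

The map $f$ is obtained by splitting the double pole of McMullen's map $z^{d-2}+u^2v/z^2$. The latter belongs to the class of maps without repelling cycles in $\bP^1(K)$ described in \cite{Luo,FRL2}. The splitting creates expansion near the poles $\pm u$, but orbits take a long time to come back there.

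Put $e:=d-2\ge2$ and $\omega(z):=\max\{|z|,|u|\}$. Let $\Omega:=\{|z^2-u^2|<|u|^2\}$, which is the union of the two disks $\Omega_\pm:=\{|z\mp u|<|u|\}$.

\smallskip
\emph{There is no expansion outside $\Omega$.} Let $z\in K\setminus\Omega$ and $\omega=\omega(z)$. Then $|z^2-u^2|=\omega^2$, so the polar term of $f(z)$ has absolute value $T:=|u^2v|/\omega^2$. Differentiating $f$ gives
\[|f'(z)|\,\omega\le\max\{\omega^e,T\}.\]
If $\omega\le1$, then $\omega^eT\le|u^2v|<|u|^2$. If $\omega>1$, then $T<|u|$. In both cases the smaller of $\omega^e$ and $T$ is less than $|u|$. Also, $\omega^e\ge|u|$ forces $\omega=|z|$. So if $\max\{\omega^e,T\}\ge|u|$, one term of $f(z)$ strictly dominates the other, and $|f(z)|=\max\{\omega^e,T\}$. We conclude that
\begin{gather}
|f'(z)|\,\omega(z)\le\omega(f(z))\qquad\text{for }z\in K\setminus\Omega,\label{eq:noexp}\\
|f(z)-z^e|<|z|^e\qquad\text{if }|z|^e\ge|u|.\label{eq:power}
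\end{gather}
The point $\infty$ is fixed and superattracting. By \eqref{eq:noexp} and the chain rule, every repelling cycle meets $\Omega$.

\smallskip
\emph{Returns to $\Omega$ are slow.} Let $z\in\Omega\setminus\{\pm u\}$. Then $|f(z)|>|v|$. By \eqref{eq:power} and induction,
\[|f^j(z)|>|v|^{e^{j-1}}\ge|u|\qquad(1\le j\le N).\]
So $f^j(z)\notin\Omega$ for $1\le j\le N$, and there is no repelling cycle of period at most $N$.

\smallskip
\emph{There is a repelling cycle.} Suppose $\varrho^e\ge|u|$. By \eqref{eq:power}, and since $|e|=1$, the map $f$ sends each maximal open disk of the circle $\{|z|=\varrho\}$ bijectively onto a maximal open disk of $\{|z|=\varrho^e\}$. Every such disk is attained. Hence there is an open disk $V$ in the circle of radius $|u|^{1/e^N}=|v|^{1/e}$ that is mapped bijectively onto $\Omega_+$ by $f^N$.

On $\Omega_+$ we have $|f(z)|=|uv|/|z-u|$, so $f$ maps $\Omega_+$ bijectively onto $\{|w|>|v|\}\cup\{\infty\}$. This set contains $V$. The preimage of $V$ in $\Omega_+$ is a disk of radius at most $|u|\,|v|^{1-1/e}<|u|$, and $f^{N+1}$ maps it bijectively onto $\Omega_+$. The inverse of this bijection is a strict contraction of $\Omega_+$. Its fixed point is a repelling periodic point of $f$.

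\smallskip
In residue characteristic $0$ one has $L(f)\ge0$, with equality if and only if $f$ has no repelling cycle in $\bP^1(K)$ \cite[Th\'eor\`eme C and Corollaire D]{FRL2}. So $L(f)>0$, whereas $L_n(f,1)=0$ for all $n\le N$.

Finally, $f$ is defined over $\bQ(v)$, on which the absolute value is determined by $|v|$. So each $L_n(f,1)$ is proportional to $-\log|v|$, and by Theorem~\ref{tm:A} so is $L(f)$. Letting $v\to0$ makes $L(f)$ arbitrarily large, which proves the last assertion.\qed

\section{Application over number fields}

\begin{proof}[Proof of Theorem~\ref{tm:E}]
We add the index $v$ to local quantities. The multiset of multipliers is Galois invariant, so
\[h_n(f)=\sum_vw_vL_n(f,1)_v.\]
By \cite[Lemma 4.1]{GOV2} and by the product formula,
\[\sum_vw_vL(f)_v=h_{\rm crit}(f)\qquad\text{and}\qquad\sum_vw_vR(f)_v=2d\,h(f)+A,\]
where $A$ is the archimedean constant. Since $L(f)_v\le2R(f)_v$, Theorem~\ref{tm:B} applies with $t=0$ at every place. It gives
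\[\bigl|L_n(f,1)_v-\max\{L(f)_v,0\}\bigr|\le C\,R(f)_v/\sqrt n.\]
Summing over $v$ proves the first estimate.

For the second, put $t_v:=\log\lambda_{d,v}\le0$. Then $-\sum_vw_vt_v=\log\lcm(1,\dots,d)$, and
\[0\le L_n(f,1)_v-L_n(f,e^{nt_v})_v\le-t_v.\]
As $L_n(f,e^{nt_v})_v\ge t_v$ for all $n$, Theorem~\ref{tm:A} shows that $L(f)_v\ge t_v$. The same theorem then gives
\[\bigl|L_n(f,e^{nt_v})_v-L(f)_v\bigr|\le\Bigl(8d^2R(f)_v+(2d-2)\bigl(2R(f)_v-t_v\bigr)\Bigr)\frac n{d_n}.\]
We sum the last two inequalities over $v$ and use $d_n\ge d^n/2$.
\end{proof}

\end{document}
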